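# Kinetic Temperatures of a Granular Mixture at Arbitrary Mass Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations and approximate kinetic theory indicate that a freely cooling mixture of inelastic hard spheres settles into a scaling state with two temperatures. This is examined here for isotropic solutions of the Enskog equations, with no closure approximation. For all masses $m_1\ge m_2$ and every restitution coefficient $\alpha<1$, it is proved that such a state exists, that each species obeys Haff's law, and that the late-time temperature ratio is of order $1+(1-\alpha)m_1/m_2$. For $\alpha$ above a threshold independent of the masses, the state is unique and attracts all isotropic solutions. The Maxwellian estimate of the temperature ratio then has relative error $O(1-\alpha)$, uniformly in the mass ratio, although the ratio itself can be arbitrarily large.

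## I. Introduction

An isolated gas of inelastic hard spheres cools according to Haff's law, $T\sim t^{-2}$ [1]. In the homogeneous cooling state (HCS) its velocity distribution contracts without changing shape. Garzó and Dufty [2] considered the corresponding state of a binary mixture and found, from a truncated Sonine expansion, that the species have unequal temperatures. Monte Carlo solutions of the Enskog equations supported this prediction [3]. Dahl, Hrenya, Garzó, and Dufty [4] then observed by molecular dynamics (MD) that $\gamma=T_1/T_2$ relaxes to a constant. At weak dissipation this constant agreed with the theory for all mass ratios studied. Santos and Dufty [5] classified the large-mass behavior of $\gamma$ in the Maxwellian approximation. Later work is reviewed in Ref. [6].

These calculations assume the HCS and approximate its shape. Exact results for mixtures exist for Maxwell models, whose moment equations close [7]. For one species of hard spheres, Mischler and Mouhot proved existence of the HCS [8], and uniqueness and attraction near the elastic limit [9]. For hard-sphere mixtures, Rey and Tenna [10] obtained a Cauchy theory and a Haff law for the mixture; see also Ref. [11] on the quasi-elastic limit. We know of no published proof that a hard-sphere mixture approaches a definite temperature ratio, and of no error bound for the formula used to compute it.

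This paper supplies both, with constants that do not depend on the masses. The uniformity matters. At fixed masses, a perturbation of the elastic gas reaches only $\gamma\simeq1$. The relevant parameter is $(1-\alpha)m_1/m_2$, and it is unrestricted here. The proof exploits the separation of time scales known for disparate-mass molecular gases [12]: each species relaxes its shape faster than the two exchange energy.

Section II gives the equations and states the results. Existence and Haff's law are proved in Sec. III. Uniqueness, attraction, and the error bound are established for disparate masses in Sec. IV and for comparable masses in Sec. V. Section VI discusses the scope of the results. Two estimates are derived in the Appendices.

## II. Enskog Kinetic Theory

### A. Equations

Consider smooth spheres in three dimensions with masses $m_1\ge m_2$, number densities $n_i>0$, mole fractions $x_i$, and a common restitution coefficient $0\le\alpha<1$. Set $\omega_{ij}=\pi n_j\sigma_{ij}^2\chi_{ij}$, where $\sigma_{ij}$ is the mean diameter and $\chi_{ij}$ is the pair correlation at contact. These coefficients do not involve the masses, and $x_1\omega_{12}=x_2\omega_{21}$.

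For velocity distributions $f_i$ normalized to one, the homogeneous Enskog equations $\partial_tf=J(f)$ have the weak form

$$
\frac{d}{dt}\langle\varphi\rangle_i=\sum_j\omega_{ij}\langle A_{\kappa_{ij}}\varphi\rangle_{ij},\qquad \kappa_{ij}=\frac{1+\alpha}{2}\,\frac{m_j}{m_i+m_j},\tag{1}
$$

$$
\begin{aligned}
A_\kappa\varphi(\mathbf v,\mathbf w)&=2\int d\mathbf n\,|\mathbf g\cdot\mathbf n|\,\big[\varphi(\mathbf v-2\kappa(\mathbf g\cdot\mathbf n)\mathbf n)-\varphi(\mathbf v)\big]\\
&=g\int d\mathbf n\,\big[\varphi(\mathbf b+\kappa g\,\mathbf n)-\varphi(\mathbf v)\big].
\end{aligned}\tag{2}
$$

Here $\mathbf g=\mathbf v-\mathbf w$, $\mathbf b=\mathbf v-\kappa\mathbf g$, and $d\mathbf n$ is the uniform probability on the unit sphere. The bracket $\langle\cdot\rangle_{ij}$ averages over $f_i(d\mathbf v)f_j(d\mathbf w)$.

A *solution* will mean one whose initial data are isotropic probability measures with $\langle v^k\rangle_i<\infty$ for all $k\ge-1$. The standard Cauchy theory applies [8,10]. In particular, since collisions do not increase energy, $\sum_ix_i\int(1+m_iv^2)|f_i-\tilde f_i|$ obeys a Gronwall inequality with a rate controlled by third moments. Solutions are therefore unique, and depend weakly continuously on data with bounded moments.

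An *HCS* is a solution for which the distributions of $(t+t_0)\mathbf v$ are constant. Uniqueness is meant up to the choice of $t_0$.

Positive constants $c,C$ depend only on the $\omega_{ij}$ unless stated otherwise, and $a\asymp b$ means $cb\le a\le Cb$. "Eventually" means after a time that may depend on the solution and on all parameters. Define

$$
\epsilon=1-\alpha,\quad \mu=\frac{m_2}{m_1+m_2},\quad \kappa_0=\frac{1+\alpha}{4},\quad \lambda=\kappa_{12},\quad \eta=1-\kappa_{21}=\lambda+\frac\epsilon2 .
$$

Thus $\lambda\asymp\mu$ and $\eta\asymp\mu+\epsilon$. With $\theta_i=\langle v^2\rangle_i=3T_i/m_i$ and $z=\theta_1/\theta_2$, the temperature ratio is $\gamma=zm_1/m_2$.

An overbar denotes the average over the angle between $\mathbf v$ and $\mathbf w$ at speeds $r=v$, $s=w$. Let $\nu=\bar g$, $P=\overline{g\,\mathbf g\cdot\mathbf v}$, and $G=\overline{g^3}=P(r,s)+P(s,r)$. Direct integration gives $\max(r,s)\le\nu\le r+s$ and

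$$
P(r,s)=\begin{cases}\frac43r^2s+\dfrac{4r^4}{15s},&r\le s,\\[2mm] r^3+\frac23rs^2-\dfrac{s^4}{15r},&r\ge s.\end{cases}\tag{3}
$$

In particular, $P\asymp r^2(r+s)$. Since $\bar A_\kappa v^2=2\kappa(\kappa G-P)$,

$$
\begin{aligned}
\dot\theta_1&=-\tfrac18(1-\alpha^2)\omega_{11}\langle G\rangle_{11}-2\omega_{12}\lambda\langle P-\lambda G\rangle_{12},\\
\dot\theta_2&=-\tfrac18(1-\alpha^2)\omega_{22}\langle G\rangle_{22}+2\omega_{21}(1-\eta)\langle P-\eta G\rangle_{12}.
\end{aligned}\tag{4}
$$

### B. The Maxwellian estimate

For two Maxwellians, put $p=\theta_i/(\theta_i+\theta_j)$. The Gaussian vector $\boldsymbol\xi=\mathbf v-p\mathbf g$ is independent of $\mathbf g$, and $\langle\xi^2\rangle=(1-p)\theta_i$. Hence, with $\mathbf n$ also averaged,

$$
\langle A_\kappa\varphi\rangle_{ij}=\Big\langle g\big[\varphi(\boldsymbol\xi+(p-\kappa)\mathbf g+\kappa g\mathbf n)-\varphi(\boldsymbol\xi+pg\mathbf n)\big]\Big\rangle.\tag{5}
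$$

The two arguments of $\varphi$ differ by at most $2|\kappa-p|g$.

Evaluating (4) with Maxwellians and equating the cooling rates gives the estimate of Ref. [2]. For $p=\theta_1/(\theta_1+\theta_2)$ it reads

$$
\omega_{12}\lambda\frac{p-\lambda}{p}+\omega_{21}(1-\eta)\frac{p-\eta}{1-p}=\frac{\sqrt2}{8}(1-\alpha^2)\big(\omega_{22}\sqrt{1-p}-\omega_{11}\sqrt p\big).\tag{6}
$$

The left side increases from $-\infty$ to $\infty$ and the right side decreases, so there is one root $p_M$. Set $z_M=p_M/(1-p_M)$ and $\gamma_M=z_Mm_1/m_2$.

For small $\eta$, comparison of the two sides at $p=\lambda$ and at $p=\eta+C\epsilon$ places the root between these values. The right side is positive there, which also forces $\eta-p_M\le C\lambda\le Cp_M$. Therefore

$$
p_M\asymp\eta,\qquad |p_M-\lambda|+|p_M-\eta|\le C\epsilon.\tag{7}
$$

If instead $\mu$ is bounded below, the left side has slope at least $c$ and is $O(\epsilon)$ at $p=\mu$. Then $\gamma_M=1+O(\epsilon)$ for small $\epsilon$.

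### C. Results

**Theorem 1.** *For all masses and all $0\le\alpha<1$, an HCS exists. For every solution, each $t^2T_i(t)$ is eventually bounded away from zero and infinity, and eventually*

$$
c\le\frac{\gamma(t)}{1+(1-\alpha)m_1/m_2}\le C.\tag{8}
$$

**Theorem 2.** *There is an $\epsilon_0>0$, depending only on the $\omega_{ij}$, such that the following holds for $0<1-\alpha\le\epsilon_0$ and all masses. The HCS is unique. For every solution, the distributions of $t\mathbf v$ converge weakly to those of the HCS, and $\gamma(t)$ converges to its HCS value $\gamma_*$. Moreover,*

$$
\left|\frac{\gamma_*}{\gamma_M}-1\right|\le C(1-\alpha).\tag{9}
$$

An explicit law follows. Insert $p-\lambda=p-\mu+\epsilon\mu/2$ and $p-\eta=p-\mu-\epsilon(1-\mu)/2$ in (6), and use (7). For small $\eta$ this shows that $\gamma_M$ satisfies

$$
(\gamma-1)\Big(\omega_{21}+\frac{\omega_{12}}{\gamma}\Big)=\Big(\frac{\omega_{21}}2+\frac{\sqrt2\,\omega_{22}}4\Big)(1-\alpha)\frac{m_1}{m_2}\,\big[1+O(\sqrt\eta)\big].\tag{10}
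$$

In particular, $\gamma_M-1\asymp\epsilon/\mu$, whereas (9) gives $\gamma_*-\gamma_M=O(\epsilon\eta/\mu)$. So (10) also holds for the exact ratio $\gamma_*$.

The proofs cover three regions. Section IV fixes a small $\eta_0$ and treats $\eta\le\eta_0$. Section V fixes $\epsilon_0\le\eta_0$ and treats $\eta>\eta_0$, $\epsilon\le\epsilon_0$. Section III proves (8) for $\epsilon>\epsilon_0$.

## III. Homogeneous Cooling State at Arbitrary Dissipation

Write $X_k=\langle v^k\rangle_1$ and $Y_k=\langle v^k\rangle_2$. In units with $m_1+m_2=1$, let $E_k=\sum_ix_im_i^{k/2}\langle v^k\rangle_i$. Then, for $k=4,6,\ldots$,

$$
-\dot E_2\asymp\epsilon E_3,\qquad \dot E_k\le-cE_{k+1}+CE_2^{(k+1)/2},\tag{11}
$$

with constants that also depend on $k$ and on a lower bound for $\mu$.

The first relation follows from (4). The second is a Povzner inequality [10,13], obtained as follows. If one particle is at rest, the outgoing pair carries fractions of the incoming energy whose sum is at most one. Each fraction is less than one for almost every $\mathbf n$, so the sum of their powers $k/2$ is less than one. The rate of change of the pair's contribution to $E_k$ is locally Lipschitz and homogeneous of degree $k+1$. It is therefore at most $-c(r^{k+1}+s^{k+1})+C(r^ks+rs^k)$. Averaging and Young's inequality give (11).

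The same argument bounds the like-collision part of $\dot X_k$ by $-cX_{k+1}+CX_2^{(k+1)/2}$, and likewise for $Y_k$. These two bounds do not depend on the masses.

Lower bounds come from the test function $1/v$. Its mean over a sphere of center $\mathbf b$ and radius $R$ is $1/\max(b,R)$. Similarly, $\overline{1/b}=1/\max((1-\kappa)r,\kappa s)$. The gain term in (2) is thus bounded both by $1/\kappa$ and by $(r+s)/b$. The averaged loss term is at least $s/r$. Hence

$$
\bar A_\kappa v^{-1}\le\min\Big\{\frac1\kappa,\ \frac{1+\kappa s/r}{1-\kappa}\Big\}.\tag{12}
$$

It follows that $\langle v^{-1}\rangle_i$ grows at most linearly in $t$. Since $\theta_i\ge\langle v^{-1}\rangle_i^{-2}$, this gives the lower Haff bound for each species. The upper bound follows from $\dot E_2\le-c\epsilon E_2^{3/2}$.

For existence, use the velocities $(1+t)\mathbf v$ and the time $\ln(1+t)$. The dynamics is then autonomous, and a term $kE_k$ is added to $\dot E_k$. By (11) and (12), the conditions

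$$
\langle v^{-1}\rangle_i\le C_{-1},\qquad E_k\le C_k\quad(k=2,4,\ldots)
$$

define a nonempty invariant set for suitably large, parameter-dependent constants. This set is convex and weakly compact. As in Refs. [8,14], the Schauder–Tychonoff theorem gives a fixed point of the time-$2^{-n}$ map for each $n$. Any limit of these fixed points is stationary, and is an HCS.

Now let $\epsilon>\epsilon_0$. Here (8) amounts to $z\asymp1$. If $\mu$ is bounded below, the Haff bounds just obtained are uniform and give this. For small $\mu$, Eq. (4) and Young's inequality give

$$
\dot X_2\le-cX_3+C\lambda^2(X_3+Y_3),\qquad \dot Y_2\le-cY_3+CX_3 .
$$

Adding a large multiple of the first inequality to the second yields $X_2+Y_2\le C/t^2$. Since $\kappa_{2j}\ge1/4$, eventually $Y_{-1}\le Ct$. The second bound in (12) gives

$$
\dot X_{-1}\le C+C\lambda Y_1X_{-1}\le C+\frac{X_{-1}}{2t},
$$

so eventually $X_{-1}\le Ct$ as well. Both $\theta_i$ are then of order $t^{-2}$, which proves (8) in this region.

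## IV. Disparate Masses

### A. Shapes and temperature ratio

Let $\eta$ be small. Let $F_i$ be the distribution of $\mathbf u=\mathbf v/\sqrt{\theta_i}$, and let $r,s$ now denote these reduced speeds. Appendix A shows that every solution eventually satisfies

$$
z\asymp\eta,\qquad \langle r^4\rangle_i\le C.\tag{13}
$$

This proves (8) for small $\eta$. It also shows that every HCS obeys (13).

Introduce the time $d\tau=\sqrt{\theta_2}\,dt$, which tends to infinity by Haff's law. Put $q_1=\sqrt z$, $q_2=1$, and $\zeta_i=-d\ln\theta_i/d\tau$. For radial $\varphi$ and $j\ne i$,

$$
\frac{d\langle\varphi\rangle_i}{d\tau}=\omega_{ii}q_i\langle A_{\kappa_0}\varphi\rangle_{ii}+\omega_{ij}\langle\Gamma_i\varphi\rangle_{ij}+\frac{\zeta_i}2\langle r\varphi'\rangle_i,\qquad \frac{d\ln z}{d\tau}=\zeta_2-\zeta_1.\tag{14}
$$

The cross term is

$$
\Gamma_i\varphi=2\int d\mathbf n\,|\mathbf g\cdot\mathbf n|\,[\varphi(\mathbf u')-\varphi(\mathbf u)],\qquad \mathbf g=q_i\mathbf u-q_j\mathbf w,
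$$

$$
\mathbf u'=(1-2\kappa_{ij}\mathbf n\mathbf n)\mathbf u+2\kappa_{ij}\frac{q_j}{q_i}(\mathbf w\cdot\mathbf n)\mathbf n .
$$

The matrix acting on $\mathbf u$ has norm at most one. It is within $2\eta$ of the identity for $i=1$, and of a reflection for $i=2$. By (13), both species therefore satisfy

$$
\kappa_{ij}q_j/q_i\le C\sqrt\eta,\qquad |u'-r|\le C\sqrt\eta\,(r+s).\tag{15}
$$

Take two solutions obeying (13), each in its own time $\tau$, and mark the second with a tilde. Define $\delta=\ln(z/\tilde z)$ and

$$
H_i(r)=(F_i-\tilde F_i)\{u>r\},\qquad d_i=\int_0^\infty|H_i|W\,dr,\qquad d_i^+=\int_0^\infty|H_i|(1+r^3)\,dr.
$$

The weight is

$$
W(r)=\sqrt{r^2+\beta^2}+\beta(1+r^2),\tag{16}
$$

with a small constant $\beta$ fixed in Appendix B. Note that $W\asymp1+r^2$, and that $W$ has bounded second derivatives as a function on $\mathbb R^3$.

The averages of $\varphi$ in the two solutions differ by $\int H_i\varphi'dr$. Thus $d_i$ is a weighted Kantorovich distance, a type of metric used for Boltzmann equations in Ref. [15]. Its time derivative is the difference of the right sides of (14), evaluated with $\varphi'=W\operatorname{sgn}H_i$. We estimate this difference by changing one argument at a time.

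### B. Contraction

*Like collisions.* By Appendix B, changing $F_i$ contributes at most $-cq_id_i^+$. Changing $q_1$ contributes at most $C\sqrt\eta\,|\delta|$.

*Cross collisions, change of $F_i$.* Differentiating $\Gamma_i\varphi$ in $r$ at fixed $\mathbf n$ gives, where $H_i\ne0$,

$$
\operatorname{sgn}H_i\;\partial_r\Gamma_i\varphi\le\Gamma_iW+2q_i\int d\mathbf n\,|\varphi(\mathbf u')-\varphi(\mathbf u)|.\tag{17}
$$

For the light species, (15) bounds this by $C\sqrt\eta(1+r^3)(1+s^3)$.

The heavy species needs a better bound, because its like collisions are slow. The last term of (17) has the extra factor $q_1\asymp\sqrt\eta$. In $\Gamma_1W$, expand in $\mathbf u'-\mathbf u=-2\lambda(\mathbf g\cdot\mathbf n)\mathbf n/\sqrt z$. The first-order term has angular average

$$
-\frac{\lambda W'(r)}{zr}P(\sqrt z\,r,s)\le0,
$$

and the remainder is at most $C\lambda^2g^3/z\le C\eta g^3$. The contributions are therefore at most $C\eta\,d_1^+$ for the heavy species and $C\sqrt\eta\,d_2^+$ for the light one. For small $\eta$, each is absorbed by the like-collision term.

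*Cross collisions, change of $F_j$ or $z$.* A derivative acts either on the rate, leaving the small increment of $\varphi$, or on the small last term of $\mathbf u'$. By (15),

$$
|\partial_s\Gamma_i\varphi|\le C\sqrt\eta\,(1+r+s)^3,\qquad |z\partial_z\Gamma_i\varphi|\le C\sqrt\eta\,(1+r+s)^4.
$$

These changes contribute at most $C\sqrt\eta\,(d_j^++|\delta|)$.

*Cooling rates.* Let $\hat P=P-\frac43r^2s$ and $\hat G=G-s^3$. Both vanish at $r=0$, and (3) gives

$$
|\partial_r\hat P|+|\partial_sP|\le Cr^2,\qquad |\partial_r\hat G|\le Cr(r+s),\qquad|\partial_sG|\le C(r+s)^2.
$$

In the cross terms of (4), these functions are evaluated at $(\sqrt z\,r,s)$. Since $\langle r^2\rangle_1=1$,

$$
\begin{aligned}
\zeta_1&=2\omega_{12}\lambda\Big[\tfrac43\langle s\rangle_2-\frac\lambda z\langle s^3\rangle_2\Big]+\rho_1,\\
\zeta_2&=\tfrac18(1-\alpha^2)\omega_{22}\langle G\rangle_{22}-2\omega_{21}(1-\eta)\big[\tfrac43z\langle s\rangle_2-\eta\langle s^3\rangle_2\big]+\rho_2 .
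\end{aligned}\tag{18}
$$

The remainders collect the terms with $\hat P$ and $\hat G$, together with the heavy–heavy term, which is of order $\epsilon\sqrt z$. They are $O(\eta^{3/2})$, and so are their Lipschitz constants with respect to $\ln z$ and $d_1$. The full $\zeta_i$ and all their Lipschitz constants are $O(\eta)$.

In the dilation term of (14), changing $F_i$ gives $\frac12\zeta_i\int|H_i|(rW)'dr$. This term therefore contributes at most $C\eta(d_1+d_2+|\delta|)$ in total. Equation (18) also shows that $z\partial_z(\zeta_2-\zeta_1)\le-c\eta$.

Collecting the estimates,

$$
\begin{aligned}
\partial_\tau d_1&\le-c\sqrt\eta\,d_1^++C\sqrt\eta\,(d_2^++|\delta|),\\
\partial_\tau d_2&\le-c\,d_2^++C\sqrt\eta\,(d_1^++|\delta|),\\
\partial_\tau|\delta|&\le-c\eta|\delta|+C\eta\,d_2^++C\eta^{3/2}d_1^+ .
\end{aligned}\tag{19}
$$

For $D=|\delta|+L^2\eta\,d_1+L\eta\,d_2$ with $L\ge1$, these imply

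$$
\partial_\tau D\le\eta|\delta|\,(CL^2\sqrt\eta-c)+\eta^{3/2}d_1^+(CL-cL^2)+\eta\,d_2^+(C+CL^2\sqrt\eta-cL).
$$

Choose $L$ large and then $\eta_0$ small. Since $d_i\le Cd_i^+$,

$$
\partial_\tau D\le-c\eta D\qquad(\eta\le\eta_0).\tag{20}
$$

Taking one solution to be an HCS proves its uniqueness, and the convergence of $F_i$ and $z$ for every other solution. The rate $\zeta_2$ then converges to its positive HCS value. Because $d\theta_2^{-1/2}/dt=\zeta_2/2$, the quantity $t^2\theta_2$ converges too, and so do the distributions of $t\mathbf v$.

### C. Error of the Maxwellian estimate

Now let the tilded state consist of two Maxwellians with the constant ratio $z_M$. It satisfies (13) by (7). We claim that it solves (14) up to an error $C\epsilon$ for every $|\varphi'|\le W$.

The equation for $z$ holds exactly, by the definition of $z_M$. For like collisions and for the light cross term, the claim follows from (5) and (7), since $|\kappa-p|\le C\epsilon$.

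For the heavy cross term, first average (5) over $\boldsymbol\xi$. In reduced variables this replaces $\varphi$ by a smooth even function whose gradient at $\mathbf x$ is at most $Cx(1+x^2)$. Its two arguments have size $O(\sqrt\eta\,g)$ and differ by $O(\epsilon g/\sqrt\eta)$. The result is again $O(\epsilon)$. Finally, the choice $\varphi=r^2/2$ shows that $\tilde\zeta_i=O(\epsilon)$, which proves the claim.

The first two lines of (19) thus acquire a term $C\epsilon$, and (20) becomes $\partial_\tau D\le-c\eta D+C\eta\epsilon$. When the other state is the HCS, $D$ is constant. Therefore $|\ln(\gamma_*/\gamma_M)|\le D\le C\epsilon$, which is (9).

## V. Comparable Masses

Let $\eta>\eta_0$ and $\epsilon\le\eta_0$, so that $\mu\ge\eta_0/2$. The moment inequality $E_3E_8\le E_2E_9$ and (11) show, for small $\epsilon$, that $Z=E_8/E_2^4$ obeys $\dot Z\le\sqrt{E_2}\,(C-cZ)$. Hence eventually $Z\le C$.

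Define a new time $\tau$ by $E_2\propto e^{-2\epsilon\tau}$, and rescale both species together so that $E_2=1$. Then

$$
\partial_\tau f+\epsilon\nabla\cdot(\mathbf vf)=a(f)J(f).\tag{21}
$$

By (4), $1/a(f)$ is a combination of the $\langle G\rangle_{ij}$ with positive coefficients of order one, so $a\asymp1$.

Let $\mathcal T_\epsilon$ be the set of isotropic trajectories of (21), defined for all real $\tau$, with $E_2=1$ and $E_8\le C$. It contains every HCS and every weak limit of late-time translates of a solution. Let $M$ be the pair of Maxwellians with equal temperatures and $E_2=1$. We use the norm

$$
\|h\|=\sum_ix_i\int(1+m_i^2v^4)\,|h_i|(d\mathbf v).
$$

Two properties of the gain term are needed. At a fixed angle between $\mathbf v$ and $\mathbf w$, the outgoing squared speed is uniform on $[(b-\kappa g)^2,(b+\kappa g)^2]$, with rate density $1/(4\kappa b)$. Averaging over directions gives the following.

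(i) The gain measure is continuous in total variation as a function of $(\kappa,r,s)$.

(ii) Its density at speed $v'$ is at most $C/[v'\max(r,s)]$, and it vanishes for $v'>3\max(r,s)$.

### A. Elastic limit

As $\epsilon\to0$, the trajectories in $\mathcal T_\epsilon$ converge weakly to $M$.

To see this, take any subsequential limit $f$, with the masses also converging. It solves the elastic equations for all real times, with collision frequencies $\nu_i\ge c(1+v)$. Hence

$$
f_i(\tau)=\int_{-\infty}^\tau d\tau'\,e^{-\int_{\tau'}^\tau a\nu_i}\,aJ_i^+(f(\tau')),
$$

where $J^+$ is the gain term. By (i), the orbit is relatively compact in $L^1$. By (ii), $f_i\le C/v^2$. With the moment bound, this makes $\sum_ix_i\int f_i\ln f_i$ finite and continuous on the closure of the orbit.

By the $H$ theorem this functional is nonincreasing. It is therefore constant on any limit trajectory obtained as $\tau\to-\infty$, and such a trajectory must be $M$. The functional thus starts at its minimum, so $f=M$ at all times.

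### B. Stability estimate

Let $f\in\mathcal T_\epsilon$. Let $\tilde f$ be either in $\mathcal T_\epsilon$ or equal to $M$, and let $\mathcal R$ be its residual in (21). We show that for small $\epsilon$,

$$
\sup_\tau\|f-\tilde f\|\le C\|\mathcal R\|.\tag{22}
$$

Suppose not. Then there is a sequence with $\epsilon\to0$ and converging masses such that $N=\sup_\tau\|f-\tilde f\|>0$ and $\|\mathcal R\|/N\to0$. Put $h=(f-\tilde f)/N$, and shift time so that $\|h(0)\|\ge1/2$. Then

$$
\partial_\tau h+\epsilon\nabla\cdot(\mathbf vh)=a(f)(-\nu+K)h+\Delta\,J(\tilde f)+o(1).\tag{23}
$$

Here $-\nu+K$ is the linearization of $J$ at $(f+\tilde f)/2$, with $\nu$ denoting multiplication by the collision frequencies. The number $\Delta=[a(f)-a(\tilde f)]/N$ is the integral of $h$ against a continuous function of at most cubic growth.

The argument leading to (11), with $k=4$, gives $\|Kh\|\le\varrho\|\nu h\|$ with a fixed $\varrho<1$ whenever $h$ is supported at sufficiently large speeds. Let $\psi$ be a continuous cutoff, equal to one for $v\le R$ and to zero for $v\ge2R$. For large $R$,

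$$
\partial_\tau\|h\|\le-c\|(1+v)h\|+C\|K\psi h\|+C|\Delta|+o(1).\tag{24}
$$

Along a subsequence, $h(\tau)$ converges weakly to some $h_\infty(\tau)$ for every $\tau$. By Sec. V A, $J(\tilde f)\to0$ weakly. So $h_\infty$ is a bounded solution of the elastic equation linearized at $M$, with zero particle numbers and zero energy. By (24), $\|(1+v)h_\infty\|$ is locally integrable in time.

We next show that $h_\infty=0$. Consider the Hilbert space $\mathcal H$ with squared norm $\sum_ix_i\int h_i^2/M_i$. For an elastic hard-sphere mixture it is known that $K$ is compact on $\mathcal H$, and that $-\nu+K$ is self-adjoint and nonpositive, with null space given by the collision invariants [16]. There is therefore a spectral gap.

To place $h_\infty$ in $\mathcal H$, we use the splitting method of Ref. [17]. For large $R$, the operator $\mathcal B=-\nu+K(1-\psi)$ generates an exponentially decaying semigroup in $\|\cdot\|$, by the estimate behind (24). It does so in $\mathcal H$ as well, because compactness makes $K(1-\psi)$ small. Property (ii) and energy conservation give

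$$
|(K\psi h_\infty)_i|\le C_R\|h_\infty\|\,(v+v^{-1})M_i,
$$

and the right side belongs to $\mathcal H$. In time units with $a(M)=1$, Duhamel's formula reads

$$
h_\infty(\tau)=\int_0^\infty e^{t\mathcal B}K\psi h_\infty(\tau-t)\,dt .
$$

Thus $h_\infty$ is bounded in $\mathcal H$ for all real $\tau$. It is orthogonal to the null space, so the gap forces $h_\infty=0$.

Return to the sequence. Since $h(\tau)\to0$ weakly with bounded norm, $\Delta(\tau)\to0$. By (i) and the moment bound, the images under $K$ of unit masses at speed $r\le2R$ are equicontinuous in $r$ for the norm $\|\cdot\|$. Weak convergence therefore gives $\|K\psi h(\tau)\|\to0$. Integrating (24) from $-\infty$ and using dominated convergence yields $\|h(0)\|\to0$. This contradiction proves (22) and fixes $\epsilon_0$.

With $\mathcal R=0$, Eq. (22) shows that $\mathcal T_\epsilon$ consists of a single HCS, so every solution converges to it. Convergence of $t^2T_i$ follows as in Sec. IV. For $\tilde f=M$, Eq. (5) with $|\kappa-p|\le\epsilon$ gives $\|\mathcal R\|\le C\epsilon$, because translation of a Gaussian is Lipschitz in this norm. Hence $\gamma_*=1+O(\epsilon)$. Since also $\gamma_M=1+O(\epsilon)$, Eqs. (8) and (9) follow. This completes the proofs of both theorems.

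## VI. Discussion

Two conclusions have been obtained. First, the two-temperature HCS assumed in Refs. [2–6] exists for the full Enskog equations at every value of a common restitution coefficient. The order of magnitude (8) holds for all isotropic solutions, so equipartition fails at any $\alpha<1$ once the mass ratio is large enough. For $1-\alpha\sim\mu^b$ it gives $z\asymp\mu^{\min(b,1)}$, which proves the exponent found in the Maxwellian approximation in Ref. [5].

Second, at weak dissipation the temperature ratio relaxes to a value that is independent of the initial state, and the standard estimate of this value is accurate uniformly in the mass ratio. This is the behavior seen by MD in Ref. [4]. For the equimolar mixture of equal diameters studied there, all $\omega_{ij}$ coincide, and (10) becomes

$$
\gamma_*-\frac1{\gamma_*}=\frac{2+\sqrt2}{4}\,(1-\alpha)\frac{m_1}{m_2}\,\Big[1+O\big(\sqrt{1-\alpha+m_2/m_1}\big)\Big].
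$$

This law becomes exact as $\alpha\to1$ and $m_2/m_1\to0$ along any path, and it covers the whole range $1<\gamma_*<\infty$.

The results have definite limits. The threshold $\epsilon_0$ is not computed, and Sec. V obtains it by compactness. We therefore do not claim that Theorem 2 includes the simulated values $\alpha=0.95$ and $0.8$, although Theorem 1 does. The constants are not uniform in the tracer limit, where a transition is predicted [5]. Anisotropic data and uniqueness at strong dissipation are not treated. Finally, the Enskog equations neglect velocity correlations, so the discrepancies found in Ref. [4] at high density and strong dissipation lie outside this analysis.

## Appendix A: Moment Bounds for Disparate Masses

We prove (13) for small $\eta$. Velocities here are unscaled, and $\Theta=X_2+Y_2$. Haff's law gives $\int^\infty\sqrt{Y_2}\,dt=\infty$.

*Joint moments.* Since $v'\le r+2\kappa s$, one has $A_\kappa v^6\le C\kappa s(r+s)^6$. With the like-collision bound and Young's inequality,

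$$
\dot X_6\le-cX_7+C\Theta^{7/2}+C\lambda Y_7,\qquad \dot Y_6\le-cY_7+C\Theta^{7/2}+CX_7 .
$$

Also $\dot\Theta\ge-C\eta(X_3+Y_3)$ and $(X_3+Y_3)(X_6+Y_6)\le\Theta(X_7+Y_7)$. For a large constant $L$ and small $\eta$, the ratio $Z=(LX_6+Y_6)/\Theta^3$ therefore obeys $\dot Z\le\sqrt\Theta\,(C-cZ)$. Eventually $Z\le C$. Hölder's inequality then gives $X_k+Y_k\asymp\Theta^{k/2}$ for $1\le k\le6$.

*Upper bound on $z$.* Now $\langle P\rangle_{12}\ge cX_2(X_1+Y_1)\ge cX_2\sqrt\Theta$. For $p=X_2/\Theta$, Eq. (4) gives

$$
\dot p\le\sqrt\Theta\,(C\lambda^2+C\eta p-cp^2).
$$

Eventually $z\le C\eta$, and then $Y_k\asymp\Theta^{k/2}$ for $1\le k\le6$.

*Fourth moment of the heavy species.* With $v_n=\mathbf v\cdot\mathbf n$ and $w_n=\mathbf w\cdot\mathbf n$, a cross collision gives

$$
v'^2\le r^2+4\lambda(1-2\lambda)v_nw_n+4\lambda^2w_n^2 .
$$

By isotropy, the signs of $v_n$ and $w_n$ are independent and symmetric. The average of $|v_n-w_n|\,v_nw_n$ over these signs is nonpositive. Squaring therefore yields

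$$
\bar A_\lambda v^4\le C\lambda^2s^2(r+s)(r^2+\lambda^2s^2).\tag{A1}
$$

Define $\hat X=X_2+\lambda^2Y_2$, $y=\hat X/Y_2$, and $S_k=X_k/\hat X^{k/2}$. Then $\lambda^2\le y\le C\eta$. In the time $d\tau=\sqrt{Y_2}\,dt$, Eq. (4) gives

$$
\partial_\tau\ln\hat X\ge c\lambda^2/y-C\lambda-C\eta\sqrt y\,S_3.\tag{A2}
$$

Combining (A1), (A2), and the like-collision bound,

$$
\partial_\tau S_4\le\sqrt y\,(C-cS_5+C\eta S_3S_4)+C\lambda S_4+\frac{\lambda^2}{y}(C+CS_3-cS_4).
$$

Since $S_2\le1$, one has $S_3S_4\le S_5$ and $S_3\le\sqrt{S_4}$. Also $S_5\ge S_4^{5/4}$. Whenever $S_4$ exceeds a sufficiently large constant,

$$
\partial_\tau\ln S_4\le C\lambda-c(\sqrt y+\lambda^2/y)\le-c\lambda^{2/3}.
$$

Hence eventually $S_4\le C$.

*Lower bound on $z$.* Equation (4) now gives $\partial_\tau\ln Y_2\le Cy-c\eta$. With (A2),

$$
\partial_\tau\ln y\ge c\lambda^2/y+c\eta-C\lambda-Cy-C\eta^{3/2}.
$$

Suppose $y\le c_*\eta$ for a small constant $c_*$. By the arithmetic–geometric mean inequality, $c\lambda^2/y+c\eta/2\ge C\lambda$, so the right side is at least $c\eta/4$. Thus eventually $y\ge c_*\eta$. Since $\lambda^2\le\eta^2$, it follows that $z=y-\lambda^2\asymp\eta$ and $\hat X\asymp X_2$. This proves (13).

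## Appendix B: Like Collisions

Let $F,\tilde F$ be isotropic, with $\langle r^2\rangle=1$ and $\langle r^4\rangle\le C$. Define $H$ as in Sec. IV, and let $\varphi'=W\operatorname{sgn}H$. We show that $\beta$ can be fixed so that, for small $\epsilon$,

$$
\langle A_{\kappa_0}\varphi\rangle_{FF}-\langle A_{\kappa_0}\varphi\rangle_{\tilde F\tilde F}\le-c\int|H|(1+r^3)\,dr.\tag{B1}
$$

Put $B_\kappa\varphi(r,s)=\bar A_\kappa\varphi(r,s)+\bar A_\kappa\varphi(s,r)$. The left side of (B1) equals $\int H\,\partial_rB_{\kappa_0}\varphi\,dr$, averaged over $s$ with $(F+\tilde F)/2$.

*Elastic kernel.* For $\kappa=1/2$, the outgoing speeds satisfy $r'^2+s'^2=r^2+s^2$. The rate density in $r'^2$ is $1/|\mathbf v+\mathbf w|$ when $|\mathbf v\cdot\mathbf w|\le r's'$, and zero otherwise. Averaging over the angle gives the classical kernel $\min(r,s,r',s')/(rs)$.

Apply $B_{1/2}$ to the indicator of $\{v>a\}$. As a function of $r$, the result jumps by $-\nu$ at $r=a$. Its value and its derivative $k(r,s;a)$ elsewhere are listed below, with $t=r^2+s^2-a^2$. Both vanish for $t<0$.

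| Range | Value | $k(r,s;a)$ |
|---|---|---|
| $a<\min(r,s)$ | $-4a^3/(3rs)$ | $4a^3/(3r^2s)$ |
| $r<a<s$ | $(t-a^2)/s$ | $2r/s$ |
| $s<a<r$ | $(t-a^2)/r$ | $1+(2a^2-s^2)/r^2$ |
| $a>\max(r,s)$ | $4t^{3/2}/(3rs)$ | $4t^{1/2}(3r^2-t)/(3r^2s)$ |

Thus $k\ge0$, and

$$
\partial_rB_{1/2}\varphi=-\nu\varphi'(r)+\int k\,\varphi'(a)\,da .
$$

Energy conservation gives $\int ka\,da=\nu r$. In the last row, $k\le4$ on an interval of length at most $\min(r,s)$. Integrating the rows gives

$$
\int k\,da\le8r,\qquad \int ka^2da\le\tfrac{11}{15}r^3+16rs(r+s).
$$

From now on $\nu$ and $k$ denote their averages over $s$. We have $0\le W-r-\beta(1+r^2)\le\beta$, $\nu\ge\max(r,\langle s\rangle)$, and $\langle s\rangle\ge c$. Therefore

$$
-\nu W+\int kW\,da\le\beta\big[-c_1(1+r^3)+C_1r\big],\tag{B2}
$$

with $c_1,C_1$ independent of $\beta$.

*Cancellation at equal energy.* The positive term in (B2) is removed by the Harris argument in the form of Ref. [18]. Let $R^2=4C_1/c_1$. The moment bounds ensure that a fixed interval $[s_0,s_1]$, with $s_0>0$, has probability at least $c$. The first two rows of the table then give $k\ge k_0r$ for $r\le R$ and $a\in I=(s_0/2,s_0)$, with a constant $k_0>0$.

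Fix $\beta$ so small that $k_1=C_1\beta/\int_IW\le k_0$. Split off from $k$ the part equal to $k_1r$ on $\{r\le R,\ a\in I\}$; the rest remains nonnegative. Equality of the second moments means $\int rH\,dr=0$, so

$$
\Big|\int_0^RrH\,dr\Big|\le\int_R^\infty r|H|\,dr .
$$

The split improves the bound obtained from (B2) by at least $C_1\beta\big(\int_0^R-\int_R^\infty\big)r|H|\,dr$. The elastic version of the left side of (B1) is thus at most

$$
\beta\int|H|\big[-c_1(1+r^3)+2C_1r\,\mathbf 1_{r>R}\big]dr\le-\frac{\beta c_1}{2}\int|H|(1+r^3)\,dr.\tag{B3}
$$

*Inelastic correction.* It remains to prove

$$
|\partial_r(B_{\kappa_0}-B_{1/2})\varphi|\le C\epsilon\,(r+s)\,W(r+s).\tag{B4}
$$

Outgoing speeds do not exceed $r+s$. By scaling, we may take $r+s=1$, $\varphi(0)=0$, and $|\varphi'|\le1$. The loss terms do not depend on $\kappa$. At a fixed angle the gain term is $U(b,\kappa g)/\kappa$, where $U(b,\ell)$ is $\ell$ times the mean of $\varphi$ over the sphere of center $\mathbf b$ and radius $\ell$. This function is Lipschitz, and

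$$
2b\,U(b,\ell)=\Psi(b+\ell)-\Psi(b-\ell),\qquad\Psi'(a)=a\,\varphi(|a|).
$$

Since $\Psi''$ is bounded, the second derivatives of $U$ are at most $C/b$. The derivatives of the gain term in $r$ and $s$ are therefore bounded, and are Lipschitz in $\kappa$ with constant $C/b$.

Between $\kappa=1/2$ and $\kappa_0$, the center $\mathbf b$ moves by at most $\epsilon/4$. These derivatives thus change by at most $C\epsilon/b$, with $b$ evaluated at $\kappa=1/2$; for $b<\epsilon$ this follows from their boundedness. Finally, $\overline{1/b}=2/\max(r,s)\le4$, which proves (B4). For small $\epsilon$, Eqs. (B3) and (B4) give (B1).
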